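\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{corol}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\U{{\mathbb U}}
\def\e{{\varepsilon}}
\def\Iso{{\mathrm{Iso}}}
\def\Net{{\mathcal N}}

\begin{document}

\title[Uniform convergence and extreme amenability]{Uniform convergence, Urysohn metric spaces, and extremely amenable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pestov proved that the isometry groups of the Urysohn space $\U$ and of the Urysohn sphere $\U_1$ are extremely amenable in the compact-open topology. We prove that $\Iso(\U_1)$ remains extremely amenable in the topology of uniform convergence on the whole space. For $\Iso(\U)$ with the uniform topology we give an exact criterion: finitely many isometries have a common fixed point in every compact space on which the group acts if and only if words of length $n$ in them have uniform displacement $o(n)$. This group is not amenable, but it has an extremely amenable subgroup which is dense in the compact-open topology. Moreover, the whole of $\Iso(\U)$ is extremely amenable in a topology lying strictly between the compact-open and the uniform ones. The results on the uniform topology extend to saturated non-separable Urysohn spaces, but not to all $\omega$-homogeneous ones. As an application, the bounded uniformly continuous functions on $\U_1$ admit a multiplicative mean invariant under all isometries.
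\end{abstract}

\maketitle

\section{Introduction}

A topological group is {\bf amenable} if each of its continuous actions on a non-empty compact space preserves a probability measure, and {\bf extremely amenable} if each such action has a fixed point. The finer the topology, the more actions are continuous, and the stronger both properties become.

Large transformation groups usually carry two natural topologies, a pointwise one and a uniform one. In the classical examples the first is extremely amenable and the second is not even amenable. This is so for
\begin{itemize}
\item the unitary group of $\ell_2$, with the strong and the norm topology (Gromov and Milman \cite{GrM}, de la Harpe \cite{dlH});
\item the automorphism group of a standard non-atomic probability space, with the weak and the uniform topology (Giordano and Pestov \cite{GP}).
\end{itemize}

Let $\U$ be the complete separable Urysohn metric space, and $\U_d$ its analogue of diameter $d$. Pestov \cite{P02} proved that $\Iso(\U)$ and $\Iso(\U_d)$ are extremely amenable in the compact-open (that is, pointwise) topology, and he extended this to all $\omega$-homogeneous generalized Urysohn spaces. He later showed that $\Iso(\U)$ is a L\'evy group \cite{P07}. Ne\v set\v ril's Ramsey theorem for finite ordered metric spaces \cite{Nes} gives another strengthening, see \cite{KPT}, and Melleray and Tsankov \cite{MT} placed the result in the setting of metric structures. All these theorems control an isometry on a finite or compact set only. Much less is known about the uniform topology. Pestov \cite{P40} posed several questions about it by analogy with the unitary group, and Melleray \cite{Mel16} proved that the group of bounded isometries of $\U$ is path-connected in it.

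In this article we show that the analogy breaks down: {\it for $d<\infty$ the group $\Iso(\U_d)$ is extremely amenable in the uniform topology} (Theorem \ref{main}). In Ramsey-theoretic terms, one may colour the copies of an arbitrary subspace, even of the whole space, in place of the copies of a finite one (Corollary \ref{ramsey}).

This is a case of an exact formula, valid for $d=\infty$ as well. For a finite symmetric set $S$ of isometries, the least error with which a translate of $S$ can be made monochromatic, whatever the finite colouring of the group, equals
\[
\delta(S)=\lim_{n\to\infty}\frac1n\max_{g\in S^n}\ \sup_x\rho(gx,x),
\]
where $\rho$ is the metric of the space. Thus $S$ has a fixed point in every compact space on which the uniform group acts if and only if $\delta(S)=0$.

For the unbounded space $\U$ we strengthen Pestov's theorem in two ways. The group $\Iso(\U)$ has a pointwise dense subgroup which is extremely amenable in the uniform topology (Corollary \ref{dense}). The full group is extremely amenable in a topology strictly finer than the compact-open one, that of uniform convergence on what we call thin sets (Theorem \ref{thin}). One cannot go on to all bounded sets. The resulting topology is the uniform one, and in it even the group of bounded isometries of $\U$ is not amenable (Theorem \ref{nonamen}).

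Theorem \ref{main} also covers saturated non-separable Urysohn spaces, and we show that $\omega$-homogeneity alone is not enough (Theorem \ref{discrete}). Still, for every $\omega$-homogeneous generalized Urysohn space of finite diameter, the left-invariant multiplicative mean given by \cite{P02} can be chosen right-invariant too (Theorem \ref{twosided}).

As in \cite{P02}, the proofs use residual finiteness of free groups and concentration of measure in products. We do not, however, approximate isometries by finite groups of isometries. The concentration takes place on a finite labelled graph. We map this graph into the group by a back-and-forth argument which builds all the required isometries at once (Theorem \ref{cycle}).

\section{Concentration of measure in networks}

\subsection{}
Throughout, $S$ denotes a finite symmetric subset of a group $G$ containing the identity $1$. Metrics and pseudometrics on groups may take the value $\infty$. For a pseudometric $\sigma$ on $G$, define the {\bf Ramsey defect} of $S$ by
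\[
R(S,\sigma)=\sup_\gamma\ \inf_{A\in\gamma,\ x\in A}\ \max_{s\in S}\sigma(sx,A),
\]
where $\gamma$ runs over the finite partitions of $G$.

The {\bf Samuel compactification} of a uniform space is the space of multiplicative means on its bounded uniformly continuous functions. The next lemma is a form of a standard criterion, cf. \cite[Theorem 2.8]{P02}.

\begin{lemma}\label{fix}
Let $G$ carry a uniform structure, generated by a directed family $\mathcal D$ of pseudometrics, for which left translations are uniformly continuous. Then $S$ has a common fixed point in the Samuel compactification if and only if $R(S,\sigma)=0$ for all $\sigma\in\mathcal D$.
\end{lemma}

\begin{proof}
By compactness, a common fixed point exists if and only if for every bounded uniformly continuous $f\colon G\to\R^n$ and every $\eta>0$ there is $x\in G$ with $\abs{f(sx)-f(x)}<\eta$ for all $s\in S$. Applying this to the function with components $\min\{1,\sigma(\cdot,A)\}$, $A\in\gamma$, gives $R(S,\sigma)=0$.

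Conversely, given $f$ and $\eta$, partition $G$ into finitely many sets on which $f$ oscillates by less than $\eta/2$. Choose $\sigma\in\mathcal D$ and $\e>0$ so that $\sigma(x,y)<\e$ implies $\abs{f(x)-f(y)}<\eta/2$. Now take a piece $A$ and $x\in A$ with $\sigma(sx,A)<\e$ for all $s\in S$.
\end{proof}

For the right uniform structure of a topological group $G$, the Samuel compactification is the {\bf greatest ambit}. It is a compact $G$-space which maps equivariantly into every non-empty compact $G$-space. So in this case the lemma says when $S$ has a fixed point in all such spaces, and $G$ is extremely amenable if and only if this happens for every $S$.

\subsection{}
We shall bound the Ramsey defect by mapping finite graphs into $G$.

\begin{defin}
A {\bf network} over $G$ is a finite graph, possibly with loops and multiple edges, in which each oriented edge $e$ has a length $l(e)\in(0,\infty)$ and a label $g_e\in G$. Reversing an edge keeps its length and inverts its label. For a walk $p=e_1\dots e_n$ put $l(p)=\sum l(e_i)$ and $g_p=g_{e_1}\cdots g_{e_n}$. A {\bf $\sigma$-realization} of the network assigns an element $x_v\in G$ to each vertex $v$ so that
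\[
\sigma(x_u,g_ex_v)\le l(e)\quad\text{for every edge $e$ from $u$ to $v$.}
\]
\end{defin}

Fix $S$, numbers $\e,C>0$ and a positive integer $L$. Let $\mathbf F$ be the free group on letters $t_s$, $s\in S$, and let $\pi\colon\mathbf F\to G$ send $t_s$ to $s$. By residual finiteness there is a homomorphism $w\mapsto\bar w$ of $\mathbf F$ onto a finite group $Q$ whose kernel contains no non-trivial word of length at most $L$. Give $Q^N$ the uniform probability measure $\mu$ and the normalized Hamming distance $h$. The diagonal left action of $Q$ preserves both.

The network $\Net_N=\Net_N(S,\e,C,L)$ has vertex set $Q^N$ and the following edges, together with their reverses:
\begin{itemize}
\item for all $s\in S$ and $v\in Q^N$, a {\bf shift edge} from $\bar t_sv$ to $v$, with label $s$ and length $\e$;
\item for all $u\ne v$, a {\bf Hamming edge} from $u$ to $v$, with label $1$ and length $Ch(u,v)$.
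\end{itemize}

\begin{lemma}\label{loops}
Let $p$ be a closed walk in $\Net_N$ with $m$ shift edges. Then $g_p\in S^m$ and $l(p)\ge\e m$. If $m\le L$ and $g_p\ne1$, then $l(p)\ge C$. In particular, if $L\ge C/\e$, every closed walk of length less than $C$ has label $1$.
\end{lemma}

\begin{proof}
The first claim is clear. The shift edges of a walk $p$ from $u$ to $v$ spell a word $w\in\mathbf F$ with $\pi(w)=g_p$. Since $Q$ acts isometrically, induction on the number of edges shows that $Ch(u,\bar wv)$ is at most the total length of the Hamming edges of $p$. If $u=v$, $m\le L$ and $g_p\ne1$, then $\bar w\ne1$. So $\bar w$ changes every coordinate of $v$, and $h(v,\bar wv)=1$.
\end{proof}

\begin{prop}\label{conc}
If $\Net_N(S,\e,C,L)$ has a $\sigma$-realization for every $N$, then $R(S,\sigma)\le\e$.
\end{prop}

\begin{proof}
We use the concentration inequality
\[
\mu\{v: h(v,\Omega)\ge\eta\}\le\mu(\Omega)^{-1}e^{-N\eta^2},
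\]
valid for all non-empty $\Omega\subseteq Q^N$ and $\eta>0$ \cite[Proposition 2.1.1]{Ta}.

Let $\gamma$ be a partition of $G$ into $r$ sets and let $\eta>0$. Choose $N$ with $r^2\abs Se^{-N\eta^2}<1$, and a realization $(x_v)$ of $\Net_N$. For some $A\in\gamma$ the set $\Omega=\{v:x_v\in A\}$ has measure at least $1/r$. The set of those $v$ for which $h(\bar t_sv,\Omega)\ge\eta$ for some $s$ has measure at most $\abs Sre^{-N\eta^2}<1/r$. So there is $v\in\Omega$ outside it. Then $x_v\in A$, and for all $s\in S$
\[
\sigma(sx_v,A)\le\sigma(sx_v,x_{\bar t_sv})+\sigma(x_{\bar t_sv},A)\le\e+C\eta.\qedhere
\]
\end{proof}

\subsection{}
Now let $\partial$ be a bi-invariant metric on $G$, and write $\norm g=\partial(g,1)$. The numbers $M_n=\max_{g\in S^n}\norm g$ are non-decreasing and subadditive. The {\bf drift} of $S$ is
\[
\delta(S)=\lim_n M_n/n=\inf_n M_n/n\in[0,\infty].
\]
This is the asymptotic joint displacement of Breuillard and Fujiwara \cite{BF} for the action of $G$ on itself.

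Call a network {\bf admissible} if $\norm{g_p}\le l(p)$ for every closed walk $p$. A $\partial$-realization satisfies $\partial(x_u,g_px_v)\le l(p)$ for every walk $p$ from $u$ to $v$, so only admissible networks can have one. Say that $(G,\partial)$ has the {\bf cycle property} if every admissible network has a $\partial$-realization.

\begin{thm}\label{formula}
For every bi-invariant metric, $R(S,\partial)\ge\delta(S)$. If $(G,\partial)$ has the cycle property, then $R(S,\partial)=\delta(S)$.
\end{thm}

\begin{proof}
Assume the cycle property and let $\delta(S)<\e<\infty$. Choose $L$ with $M_m\le\e m$ for all $m>L$, and put $C=M_L+1$. By Lemma \ref{loops} each $\Net_N$ is admissible. Proposition \ref{conc} gives $R(S,\partial)\le\e$.

We turn to the lower bound. The elements of finite norm form a normal subgroup $G_0$, and distinct cosets of $G_0$ are at infinite distance. If $\delta(S)=\infty$, some $s\in S$ lies outside $G_0$, and so permutes $G/G_0$ without fixed points. Colour the cosets with three colours so that $s$ changes every colour. This shows that $R(S,\partial)=\infty$.

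Let now $0<c<\delta(S)<\infty$, so that $S\subseteq G_0$. Put $Tf(x)=\max_{s\in S}f(sx)$. We construct a $1$-Lipschitz function $f$ with $Tf\ge f+c$. This step is a case of the maximin principle of Akian, Gaubert and Marchesini \cite{AGM}, and we include the argument. On $G_0$ consider the $1$-Lipschitz functions
\[
\nu(x)=\norm x,\qquad f_n=\max_{0\le k<n}(T^k\nu-kc).
\]
We have $T^n\nu(x)\ge M_n-\norm x\ge n\delta(S)-\norm x$. So for fixed $x$ and large $n$ we have $T^n\nu(x)-nc\ge\nu(x)$, and hence
\[
Tf_n(x)-c=\max_{1\le k\le n}(T^k\nu(x)-kc)\ge f_n(x).
\]
Let $f$ be a pointwise cluster point of the sequence $f_n-f_n(1)$. Extend it to $G$ by $f(xt)=f(x)$, where $x\in G_0$ and $t$ runs over a set of coset representatives containing $1$.

Divide the circle $\R/2M_1\Z$ into arcs of length less than $\eta$, and pull this partition back by $f$. If $x$ lies in a piece $A$, there is $s\in S$ with $c\le f(sx)-f(x)\le M_1$, and then $\partial(sx,A)\ge c-\eta$. Thus $R(S,\partial)\ge c$.
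\end{proof}

\section{Urysohn metric spaces and networks of isometries}

\subsection{Urysohn metric spaces}
Fix $d\in(0,\infty]$. We consider non-empty metric spaces $(X,\rho)$ of diameter at most $d$. A {\bf Kat\v etov function} on $X$ is a real function $f\le d$ such that
\[
\abs{f(x)-f(y)}\le\rho(x,y)\le f(x)+f(y)\quad\text{for all }x,y\in X.
\]
Call a non-empty family of pairs $(a_i,c_i)\in X\times[0,\infty)$ {\bf consistent} if $\rho(a_i,a_j)\le c_i+c_j$ for all $i,j$. Such a family {\bf generates} the Kat\v etov function
\begin{equation}\label{gen}
f(y)=\min\bigl\{d,\ \inf_i\,(c_i+\rho(a_i,y))\bigr\}.
\end{equation}

Let $\kappa$ be an infinite cardinal. A space $U$ is {\bf $\kappa$-Urysohn} of diameter $d$ if every Kat\v etov function on a subset of cardinality less than $\kappa$ is the restriction of $\rho(z,\cdot)$ for some $z\in U$. We say that $z$ {\bf realizes} the function. For $\kappa=\aleph_0$ these are the {\bf generalized Urysohn spaces}. Exactly one of them, up to isometry, is complete and separable. It is denoted by $\U_d$, and $\U=\U_\infty$. It is {\bf $\omega$-homogeneous}: every isometry between finite subsets extends to an isometry of the space onto itself.

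Call $U$ {\bf saturated} if it is complete and, for some $\kappa$, it is $\kappa$-Urysohn and has a dense subset of cardinality at most $\kappa$. Each $\U_d$ is saturated. Kat\v etov \cite{Kat} constructed such spaces for uncountable $\kappa$ with $\kappa^{<\kappa}=\kappa$.

The group $\Iso(X)$ of all surjective isometries of $X$ carries the bi-invariant {\bf uniform metric}
\[
\partial(g,g')=\sup_{x\in X}\rho(gx,g'x).
\]
We write $\Iso(X)_u$ for the resulting topological group.

For a non-empty finite $F\subseteq X$ put
\[
\rho_F(x,y)=\min\bigl\{d,\ \min_{z\in F}(\rho(x,z)+\rho(z,y))\bigr\}.
\]
A point $x$ is {\bf finitary over} $Y\subseteq X$ if for every $\eta>0$ there is a finite $F\subseteq Y$ with $\rho_F(x,y)\le\rho(x,y)+\eta$ for all $y\in Y$. A set is finitary over $Y$ if all its points are. The points finitary over $Y$ form a closed set containing $Y$. By the triangle inequality the notion is transitive: if $Y\subseteq Z$, $x$ is finitary over $Z$, and $Z$ is finitary over $Y$, then $x$ is finitary over $Y$.

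We need the construction of Kat\v etov \cite{Kat} and Uspenskij \cite{U90} in the following form.

\begin{prop}\label{kat}
Every $X$ lies in a complete generalized Urysohn space $\widehat X$ of diameter $d$ which is finitary over $X$ and has density at most $\max\{\aleph_0,\mathrm{dens}\,X\}$. There is a homomorphism $\Iso(X)\to\Iso(\widehat X)$ which extends each isometry, is continuous for the pointwise topologies, and preserves the uniform metric.
\end{prop}

\begin{proof}
Let $E(X)$ be the space of functions \eqref{gen} generated by finite families, with the supremum metric. It contains $X$ through $x\mapsto\rho(x,\cdot)$, and $\Iso(X)$ acts on it by $f\mapsto f\circ g^{-1}$. The space $\widehat X$ is the completion of $\bigcup_nE^n(X)$. All the assertions except two are classical, see \cite[Section 4]{P02}, and it is enough to check those two for $E(X)$. The distance from $f$ to $x\in X$ is $f(x)$, so $E(X)$ is finitary over $X$. Each $f$ is $1$-Lipschitz, so $\sup\abs{f\circ g^{-1}-f}\le\norm g$.
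\end{proof}

\subsection{Parallel sections}
Let $U$ be $\kappa$-Urysohn. Fix an admissible network over $(\Iso(U),\partial)$ with vertex set $V$. A {\bf section} over $W\subseteq V$ is a map $\varphi\colon W\to U$ such that
\begin{equation}\label{section}
\rho(\varphi(u),g_p\varphi(v))\le l(p)
\end{equation}
for all $u,v\in W$ and all walks $p$ from $u$ to $v$ in the whole network. Two sections $\varphi,\psi$ over $V$ are {\bf parallel} if $\rho(\varphi(v),\psi(v))$ does not depend on $v$.

Deleting a closed subwalk $q$ from $p$ shortens $p$ by $l(q)$. By bi-invariance, it moves $g_p$ by $\norm{g_q}\le l(q)$ in the uniform metric. Hence it is enough to verify \eqref{section} for {\bf simple} walks, those without repeated vertices. There are only finitely many of them.

\begin{lemma}\label{extend}
Let $\Phi$ be a family of fewer than $\kappa$ pairwise parallel sections over $V$. For all $v_0\in V$ and $z\in U$ there is a section $\psi$ over $V$ with $\psi(v_0)=z$ which is parallel to every member of $\Phi$.
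\end{lemma}

\begin{proof}
Put $r_\varphi=\rho(z,\varphi(v_0))$ for $\varphi\in\Phi$. Suppose that $\psi$ is a section over $W\ni v_0$ with $\rho(\psi(w),\varphi(w))=r_\varphi$ for all $w\in W$ and $\varphi\in\Phi$. This holds for $W=\{v_0\}$ and $\psi(v_0)=z$. We extend $\psi$ to a vertex $u\notin W$.

Consider the pairs
\[
(\varphi(u),r_\varphi)\qquad\text{and}\qquad(g_p\psi(w),l(p)),
\]
where $\varphi\in\Phi$, $w\in W$, and $p$ is a simple walk from $u$ to $w$. There are fewer than $\kappa$ of them. If there are none, choose $\psi(u)$ arbitrarily. Otherwise we have three estimates.

First, $\rho(\varphi(u),\varphi'(u))=\rho(\varphi(v_0),\varphi'(v_0))$ for $\varphi,\varphi'\in\Phi$, so
\begin{equation}\label{one}
\abs{r_\varphi-r_{\varphi'}}\le\rho(\varphi(u),\varphi'(u))\le r_\varphi+r_{\varphi'}.
\end{equation}
Second, the point $g_p\varphi(w)$ is at distance $r_\varphi$ from $g_p\psi(w)$ and within $l(p)$ of $\varphi(u)$, so
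\begin{equation}\label{two}
\abs{\rho(g_p\psi(w),\varphi(u))-r_\varphi}\le l(p).
\end{equation}
Third, let $p'$ lead from $u$ to $w'\in W$. Applying \eqref{section} to $\psi$ and to the reverse of $p$ followed by $p'$, we get
\begin{equation}\label{three}
\rho(g_p\psi(w),g_{p'}\psi(w'))\le l(p)+l(p').
\end{equation}

By \eqref{one}--\eqref{three} the family is consistent. The function $f$ it generates satisfies $f(g_p\psi(w))\le l(p)$. By \eqref{one} and \eqref{two} it also satisfies $f(\varphi(u))=r_\varphi$. Let $\psi(u)$ realize $f$ on the points occurring in the family. Then $\psi(u)$ has the required distances to the points $\varphi(u)$. Also \eqref{section} holds for the simple walks from $u$ to $W$, and hence for their reverses.
\end{proof}

For a finite $Y\subseteq U$ put $\sigma_Y(g,g')=\max_{y\in Y}\rho(gy,g'y)$.

\begin{thm}\label{cycle}
Let $U$ be a generalized Urysohn space of diameter $d\le\infty$.
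\begin{enumerate}
\item[(i)] If $U$ is saturated, then $(\Iso(U),\partial)$ has the cycle property.
\item[(ii)] If $U$ is $\omega$-homogeneous, then every admissible network has a $\sigma_Y$-realization for every finite $Y\subseteq U$.
\end{enumerate}
\end{thm}

\begin{proof}
Fix an admissible network and a vertex $v_*$.

(i) Let $D\subseteq U$ be dense with $\abs D\le\kappa$, and list $V\times D$ as $(v_\alpha,z_\alpha)$, $\alpha<\kappa$. By recursion, Lemma \ref{extend} gives pairwise parallel sections $\varphi_\alpha$ with $\varphi_\alpha(v_\alpha)=z_\alpha$. For each $v$, the rule $\varphi_\alpha(v_*)\mapsto\varphi_\alpha(v)$ is a well-defined isometry between two dense subsets of $U$. It extends to some $x_v\in\Iso(U)$. For an edge $e$ from $u$ to $v$ and $y=\varphi_\alpha(v_*)$,
\[
\rho(x_uy,g_ex_vy)=\rho(\varphi_\alpha(u),g_e\varphi_\alpha(v))\le l(e).
\]
These points $y$ are dense, so $\partial(x_u,g_ex_v)\le l(e)$.

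(ii) Choose pairwise parallel sections $\varphi_y$, $y\in Y$, with $\varphi_y(v_*)=y$. Extend each map $y\mapsto\varphi_y(v)$ to an isometry $x_v$, and compute as above.
\end{proof}

\section{The fixed point property in the uniform topology}

\subsection{The main theorem}
\begin{thm}\label{main}
Let $0<d\le\infty$, and let $U$ be $\U_d$ or any other saturated Urysohn space of diameter $d$. Then $R(S,\partial)=\delta(S)$ for every finite symmetric $S\subseteq\Iso(U)$ containing $1$. Consequently:
\begin{enumerate}
\item[(i)] a subgroup $H$ has a fixed point in every non-empty compact $\Iso(U)_u$-space if and only if $\delta(S)=0$ for all such $S\subseteq H$;
\item[(ii)] if $d<\infty$, then $\Iso(U)_u$ is extremely amenable.
\end{enumerate}
\end{thm}

\begin{proof}
The formula follows from Theorems \ref{formula} and \ref{cycle}(i). The metric $\partial$ generates the right uniform structure of $\Iso(U)_u$, so Lemma \ref{fix} and compactness give (i). If $d<\infty$, then $M_n\le d$ for all $n$, and every drift vanishes.
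\end{proof}

\begin{corol}\label{dense}
The group $\Iso(\U)$ has a subgroup which is dense in the compact-open topology and extremely amenable in the uniform topology.
\end{corol}

\begin{proof}
Put $X_1=\U_1$, and let $X_{n+1}=\widehat X_n$ be formed with $d=n+1$. Then $X_n\cong\U_n$. The union $X$ of these spaces is a separable generalized Urysohn space of infinite diameter, so its completion is $\U$. Proposition \ref{kat} turns the groups $\Iso(X_n)_u$ into an increasing chain of subgroups of $\Iso(\U)_u$. Each is extremely amenable, hence so is their union $H$.

Let $g\in\Iso(\U)$, let $Y\subseteq X$ be finite, and let $\eta>0$. For $y\in Y$ choose $y'\in X$ within $\eta$ of $gy$. The finite space $gY\cup\{y':y\in Y\}$ embeds isometrically into $X$ with the points $y'$ fixed. This gives an isometric embedding $Y\to X$ within $2\eta$ of $g|_Y$, and it extends to an isometry of some $X_n$. So $H$ is dense.
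\end{proof}

A topological group with a dense extremely amenable subgroup is extremely amenable. Thus Corollary \ref{dense} contains \cite[Theorem 4.11]{P02}.

\subsection{The diameter must be finite}
Call an isometry $g$ {\bf bounded} if $\norm g<\infty$.

\begin{thm}\label{nonamen}
There is a group $\Gamma$ of bounded isometries of $\U$ which preserves no mean on the bounded uniformly continuous functions on $\U$. Hence neither $\Iso(\U)$ nor its subgroup of bounded isometries is amenable in the uniform topology. This topology coincides with that of uniform convergence on bounded sets.
\end{thm}

\begin{proof}
Let $\Gamma$ be free on $a,b$. Let $\norm g$ be the least number of conjugates of $a^{\pm1},b^{\pm1}$ with product $g$. This defines a bi-invariant metric on $\Gamma$. By Proposition \ref{kat}, left translations extend to an action of $\Gamma$ by bounded isometries on $\widehat\Gamma\cong\U$.

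We use the quasimorphism of Brooks \cite{Br}. Let $q(g)$ be the number of occurrences of $ab$ in the reduced word $g$, minus the number of occurrences of $b^{-1}a^{-1}$. Then $q(g^{-1})=-q(g)$, and $q$ is additive up to an error of $1$ on products without cancellation. Therefore $\abs{q(gk)-q(g)-q(k)}\le3$ for all $g,k$. Inserting a letter into a word thus changes $q$ by at most $9$, so $q$ is $9$-Lipschitz. The function
\[
f(x)=\inf_{k\in\Gamma}\,(q(k)+9\rho(x,k)),\qquad x\in\U,
\]
is therefore finite and Lipschitz. Replacing $k$ by $gk$ in the formula for $f(gx)$ shows that $c_g(x)=f(gx)-f(x)$ differs from $q(g)$ by at most $3$. In particular, $c_g$ is bounded and Lipschitz. Also $c_{gk}(x)=c_g(kx)+c_k(x)$.

If $m$ were a $\Gamma$-invariant mean, then $g\mapsto m(c_g)$ would be a homomorphism $\Gamma\to\R$ within $3$ of $q$. It would vanish, since $q(a^n)=q(b^n)=0$. This contradicts $q((ab)^n)=n$.

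An orbit map $\Iso(\U)_u\to\U$ is $1$-Lipschitz and equivariant. So a subgroup which contained $\Gamma$ and was amenable in the uniform topology would yield a $\Gamma$-invariant mean on $\U$.

The last claim is a quantitative form of the fact that an isometry of $\U$ is determined by its restriction to a ball \cite{Mel07}. Suppose that $g$ moves each point of the closed unit ball about $o$ by at most $\e<1$. Let $t=\rho(x,o)>1$. Let $z$ realize, on $\{o,x,gx\}$, the function generated by $(o,1)$ and $(x,t-1)$. Then $z$ is in the ball, and
\[
\min\{1+\rho(o,gx),\ t-1+\rho(x,gx)\}=\rho(z,gx)\le\e+\rho(z,x)\le t-1+\e.
\]
The first term of the minimum is at least $t+1-\e$. Hence $\rho(x,gx)\le\e$, and $\norm g\le\e$.
\end{proof}

\subsection{Saturation cannot be replaced by $\omega$-homogeneity}
\begin{thm}\label{discrete}
There is a complete $\omega$-homogeneous generalized Urysohn space $U$ of diameter $1$ such that $\Iso(U)_u$ is discrete and non-amenable.
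\end{thm}

\begin{proof}
Let $d=1$. For $\alpha<\mathfrak c^+$ we build increasing chains of spaces $X_\alpha$ and groups $G_\alpha$, of cardinality at most $\mathfrak c$, with compatible isometric actions of $G_\alpha$ on $X_\alpha$. Let $X_0=G_0$ be the free group of rank two with the $\{0,1\}$-valued metric. At limit stages take unions. A successor stage consists of steps 1 and 2.

1. Given a $G_\alpha$-invariant family $\mathcal B_\alpha$ of non-empty subsets of $X_\alpha$, form $X'_\alpha$ by adding points $p_{\alpha,B}$, $B\in\mathcal B_\alpha$, at mutual distance $1$, with
\[
\rho(p_{\alpha,B},z)=\min\{1,\tfrac12+\rho(z,B)\},\qquad z\in X_\alpha.
\]
This is a metric space, and $G_\alpha$ acts on it by $gp_{\alpha,B}=p_{\alpha,gB}$. We put all singletons into $\mathcal B_\alpha$ and write $a_{\alpha,x}=p_{\alpha,\{x\}}$. If $\alpha$ has cofinality $\omega$, we fix a sequence $\alpha_n$ strictly increasing to $\alpha$, and we also put into $\mathcal B_\alpha$ the $G_\alpha$-translates of the sets
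\[
B_{\alpha,x}=\{a_{\alpha_n,x}: n\text{ is such that }x\in X_{\alpha_n}\},\qquad x\in X_\alpha.
\]
Observe that
\begin{equation}\label{apart}
\text{distinct points $a_{\beta,x}$, $a_{\beta',x'}$ with $x,x'\in X_\beta\cap X_{\beta'}$ are at distance $1$.}
\end{equation}
So distinct points of any $B\in\mathcal B_\alpha$ are at distance $1$. Each infinite $B\in\mathcal B_\alpha$ differs from some $B_{\alpha,x}$ by a finite set, since every element of $G_\alpha$ lies in some $G_{\alpha_n}$.

2. We extend finite partial isometries, in the manner of Uspenskij \cite{U08}. Let $P$ be the set of isometries between non-empty finite subsets of $X'_\alpha$. Let $G_{\alpha+1}$ be the free product of $G_\alpha$ with the free group on $P$. The induced set $G_{\alpha+1}\times_{G_\alpha}X'_\alpha$ consists of copies of $X'_\alpha$ indexed by the vertices $gG_\alpha$ of the Bass--Serre tree. The edges of this tree join $gG_\alpha$ to $gtG_\alpha$, for $g\in G_{\alpha+1}$ and $t\in P$. Along each edge glue $[gt,y]$ to $[g,t(y)]$ for all $y\in\mathrm{dom}\,t$. Take the path metric truncated at $1$.

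The copies are glued isometrically along finite sets in the pattern of a tree. So the resulting space $Z$ contains $X'_\alpha$ isometrically and is finitary over it. The group $G_{\alpha+1}$ acts on $Z$ by isometries, and each letter $t$ extends the map $t$. Put $X_{\alpha+1}=\widehat Z$.

3. The union $U$ of the chain is complete, generalized Urysohn and $\omega$-homogeneous, and $G_0\subseteq\Iso(U)$. We claim that $U$ is finitary over each $X'_\alpha$. By induction and transitivity, it suffices to treat a point $p_{\beta,B}$ with $\beta>\alpha$, knowing that $X_\beta$ is finitary over $X'_\alpha$. For fixed $x$, the points $a_{\beta_n,x}$ with $\beta_n>\alpha$ all have the same distance function on $X'_\alpha$. Hence there is a finite $B_0\subseteq B$ with $\rho(z,B)=\rho(z,B_0)$ for all $z\in X'_\alpha$. So $p_{\beta,B}$ is finitary over $X'_\alpha\cup B_0$, and the claim follows.

4. Let $g\in\Iso(U)$ satisfy $\norm g<1$, and let $x\in U$. Since $\mathfrak c^+$ is regular, there is $\alpha$ of cofinality $\omega$ with $x\in X_\alpha=gX_\alpha$. Put $B=B_{\alpha,x}$ and $y=gp_{\alpha,B}$. The point $y$ is at distance at least $1/2$ from $X_\alpha$, and exactly $1/2$ from each point of $gB$.

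Given $0<\eta<1/2$, take a finite $F\subseteq X'_\alpha$ with $\rho_F(y,b)\le1/2+\eta$ for all $b\in gB$. For two distinct points $b,b'\in gB$ the minimum defining $\rho_F$ is attained at the same $z\in F$. Since $\rho(b,b')=1$, we get $\rho(y,z)\le\eta$. So $y$ lies in the closure of $X'_\alpha$, which forces $y=p_{\alpha,B'}$ for some $B'\in\mathcal B_\alpha$. It follows that $gB\subseteq B'$.

The set $B'$ differs finitely from some $B_{\alpha,x'}$. Hence $ga_{\alpha_n,x}=a_{\alpha_m,x'}$ for some $n,m$ with $x,x',gx\in X_{\alpha_n}\cap X_{\alpha_m}$. By \eqref{apart} and $\norm g<1$, the isometry $g$ fixes $a=a_{\alpha_n,x}$. Then $\rho(a,gx)=\rho(a,x)=1/2$, so $gx=x$. Thus $g=1$. The group $\Iso(U)_u$ is therefore discrete, and it contains a free group of rank two.
\end{proof}

\section{A finer extremely amenable topology on $\Iso(\U)$}

In this section $d=\infty$.

\begin{defin}
A bounded set $A\subseteq\U$ is {\bf thin over} a finite set $F$ if, for all $x\in\U$ and $\eta>0$,
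\begin{equation}\label{thindef}
\rho_F(x,a)\le\rho(x,a)+\eta\quad\text{for all but finitely many }a\in A.
\end{equation}
It is {\bf thin} if it is thin over some finite set.
\end{defin}

For example, a sequence is thin if its distance functions converge pointwise to an element of $E(\U)$. Thin sets include the finite sets and are stable under isometries and finite unions. So uniform convergence on thin sets is a group topology on $\Iso(\U)$. Its right uniform structure is generated by the pseudometrics
\[
\sigma^A(g,g')=\sup_{a\in A}\rho(g^{-1}a,g'^{-1}a),\qquad A\text{ thin}.
\]

\begin{thm}\label{thin}
The group $\Iso(\U)$ is extremely amenable in the topology of uniform convergence on thin sets. This topology is strictly finer than the compact-open one.
\end{thm}

We need two lemmas.

\begin{lemma}\label{intrinsic}
A bounded set $A$ is thin over a finite $F\subseteq A$ if and only if $\U$ is finitary over $A$ and \eqref{thindef} holds for all $x\in A$ and $\eta>0$.
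\end{lemma}

\begin{proof}
If $A$ is thin over $F$, adding the exceptional points to $F$ shows that each $x$ is finitary over $A$. Conversely, given $x\in\U$, choose a finite $Y\subseteq A$ with $\rho_Y(x,\cdot)\le\rho(x,\cdot)+\eta$ on $A$. Applying \eqref{thindef} to the points of $Y$ gives $\rho_F(x,a)\le\rho_Y(x,a)+\eta$ for all but finitely many $a\in A$.
\end{proof}

\begin{lemma}\label{homog}
Let $B$ be thin over $F\subseteq B$, and let $j\colon B\to\U$ be an isometric embedding with $jB$ thin over $jF$. For every $\e>0$ there is $g\in\Iso(\U)$ with $\rho(gb,jb)\le\e$ for all $b\in B$.
\end{lemma}

\begin{proof}
Call an isometric embedding $k$ of a finite set $P\supseteq F$ into $\U$ {\it $\theta$-good} if $k|_F=j|_F$ and
\[
\abs{\rho(ky,jb)-\rho(y,b)}\le\theta\qquad(y\in P,\ b\in B).
\]
The map $j|_F$ is $0$-good. We show that, for all $x\in\U$ and $\eta>0$, a $\theta$-good map extends to a $(\theta+\eta)$-good map defined at $x$. The situation is symmetric under inverting $j$ and $k$. So a back-and-forth argument with summable errors then gives $g\in\Iso(\U)$ with $\abs{\rho(gy,jb)-\rho(y,b)}\le\e$ for all $y\in\U$ and $b\in B$. Taking $y=b$ proves the lemma.

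Choose a finite $B_0\subseteq B$ such that $\rho_F(x,b)\le\rho(x,b)+\eta$ for $b\in B\setminus B_0$. The pairs $(ky,\rho(x,y))$, $y\in P$, and $(jb,\rho(x,b)+\theta)$, $b\in B_0$, form a consistent family. By goodness and the triangle inequality, the function $f$ it generates satisfies
\[
f(ky)=\rho(x,y),\qquad \rho(x,b)-\theta\le f(jb)\le\rho(x,b)+\max\{\theta,\eta\}
\]
for all $y\in P$ and $b\in B$. Put $Y=kP\cup jB_0$. Any point $z$ realizing $f$ on $Y$ has $\rho(z,\cdot)\le f$ everywhere. It remains to find such a $z$ with $\rho(z,\cdot)\ge f-\eta$ on $jB$, for then we can put $kx=z$.

Take $r\ge\sup_{jB}f$, and let $w$ realize $r+f$ on $Y$. Since $jF\subseteq Y$, we have $\rho_{jF}(w,\cdot)\ge r+f$. By thinness, $\rho(w,\cdot)\ge r+f-\eta$ on $jB$ outside a finite set $Y_1\subseteq jB$. The pairs $(y,f(y))$, $y\in Y$, and $(w,r)$ are consistent. They generate $f'=\min\{f,r+\rho(w,\cdot)\}$, which agrees with $f$ on $Y\cup jB$. Let $z$ realize $f'$ on $Y\cup Y_1\cup\{w\}$. Then $\rho(z,\cdot)=f$ on $Y\cup Y_1$. On the rest of $jB$ we have $\rho(z,\cdot)\ge\rho(w,\cdot)-r\ge f-\eta$.
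\end{proof}

\begin{proof}[Proof of Theorem \ref{thin}]
Fix $S$, $\e>0$ and a set $A$ thin over $F$. We may assume $F\subseteq A$. The set $B=SA$ is thin over $SF$. Choose $C>\mathrm{diam}\,B$ and $L\ge C/\e$. We shall realize each network $\Net_N(S,\e,C,L)$ for the pseudometric $\sigma^A/2$. Proposition \ref{conc} then gives $R(S,\sigma^A)\le2\e$, and extreme amenability follows from Lemma \ref{fix}.

1. Make $W=Q^N\times B$ into a weighted graph. Join $(v,b)$ to $(v,b')$ with weight $\rho(b,b')$. For each edge $e$ of $\Net_N$ from $u$ to $v$, and each $y$ in the set $A_e=A\cup g_eA$, join $(u,y)$ to $(v,g_e^{-1}y)$ by a {\it link} of weight $l(e)$. The reverse edge gives the same links. With the path metric, $W$ is bounded and separable.

A path from $(v,b)$ to $(v,b')$ follows a closed walk $p$ in $\Net_N$. By the triangle inequality in $\U$, its length is at least $l(p)+\rho(b,g_pb')$. By Lemma \ref{loops}, either $l(p)\ge C$ or $g_p=1$. Hence each $B_v=\{v\}\times B$ is an isometric copy of $B$.

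2. The space $W$ is finitary over each $B_v$. Indeed, fix $w\in W$ and $\eta>0$. Paths of length at most $\mathrm{diam}\,W+1$ contain at most $m$ links, for some $m$ independent of $\eta$. Define finite sets $Y_i\subseteq W$, starting from $Y_0=\{w\}$. For each $(u,y)\in Y_i$ and each edge $e$ from $u$ to a vertex $u'$, use Lemma \ref{intrinsic} to choose a finite $Z\subseteq A_e$ with $\rho_Z(y,\cdot)\le\rho(y,\cdot)+\eta$ on $A_e$. Let $Y_{i+1}$ be the union of all the sets $\{u'\}\times g_e^{-1}Z$.

A portion $(u,y),(u,a),(u',g_e^{-1}a)$ of a path, with $(u,y)\in Y_i$, can be replaced by
\[
(u,y),\ (u,z),\ (u',g_e^{-1}z),\ (u',g_e^{-1}a)
\]
for a suitable $z\in Z$, at a cost of at most $\eta$. Do this at the successive links of a path from $w$, merging consecutive steps within one copy of $B$. A nearly shortest path from $w$ to a point of $B_v$ is thereby made to pass through the finite set $B_v\cap\bigcup_{i\le m}Y_i$, at a cost of at most $m\eta$. This proves the claim.

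3. Identify $\widehat W$ with $\U$, and put $j_v(b)=(v,b)$. By Proposition \ref{kat} and step 2, $\U$ is finitary over $j_vB$. By Lemma \ref{intrinsic}, $j_vB$ is thin over $j_v(SF)$. Lemma \ref{homog} gives $x_v\in\Iso(\U)$ such that $x_v^{-1}$ is within $\frac12\min_el(e)$ of $j_v$ on $B$. For an edge $e$ from $u$ to $v$ and $a\in A$, the points $j_ua$ and $j_vg_e^{-1}a$ are linked. Hence $\rho(x_u^{-1}a,x_v^{-1}g_e^{-1}a)\le2l(e)$. Thus $\sigma^A(x_u,g_ex_v)\le2l(e)$, as required.

4. To compare the topologies, let $X=\{o,a_1,a_2,\dots\}$ with $\rho(o,a_n)=1$ and $\rho(a_n,a_m)=2$ for $n\ne m$. By Lemma \ref{intrinsic}, $X$ is thin over $\{o\}$ in $\widehat X\cong\U$. By Proposition \ref{kat}, the transpositions of $a_n$ and $a_{n+1}$ extend to isometries of $\U$ which converge pointwise to $1$. They do not converge uniformly on $X$.
\end{proof}

\section{Applications}

\subsection{A Ramsey-type theorem for infinite subspaces}
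\begin{corol}\label{ramsey}
Let $d<\infty$ and let $X$ be any subset of $\U_d$. Colour the embeddings $g|_X$, $g\in\Iso(\U_d)$, with finitely many colours. For all $g_1,\dots,g_n\in\Iso(\U_d)$ and $\e>0$ there are a colour and an isometry $g$ such that each $gg_i|_X$ is within $\e$, uniformly on $X$, of an embedding of that colour.
\end{corol}

\begin{proof}
Give $x\in\Iso(\U_d)$ the colour of $x^{-1}|_X$, and let $S$ contain the $g_i$. By Theorem \ref{main}, some translate $Sx$ lies within $\e$ of one colour class. Inversion preserves $\partial$, so $g=x^{-1}$ is as required.
\end{proof}

\subsection{Invariant means}
No mean on the bounded uniformly continuous functions on the Hilbert sphere is invariant under all isometries \cite{P00}. By Theorem \ref{nonamen}, the same is true of $\U$. Bounded Urysohn spaces behave differently.

\begin{thm}\label{twosided}
Let $U$ be an $\omega$-homogeneous generalized Urysohn space of diameter $d<\infty$, and give $G=\Iso(U)$ the compact-open topology.
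\begin{enumerate}
\item[(i)] The bounded uniformly continuous functions on $U$ admit a $G$-invariant multiplicative mean.
\item[(ii)] The bounded right uniformly continuous functions on $G$ admit a multiplicative mean invariant under both left and right translations.
\end{enumerate}
In particular, $G$ is skew-amenable in the sense of \cite{JS}.
\end{thm}

\begin{proof}
By Lemma \ref{loops}, the networks $\Net_N(S,\e,d,L)$ with $L\ge d/\e$ are admissible. Theorem \ref{cycle}(ii) and Proposition \ref{conc} give $R(S,\sigma_Y)=0$ for all $S$ and all finite $Y$. The pseudometrics $\sigma_Y$ generate the {\it left} uniform structure of $G$. By Lemma \ref{fix} and compactness, there is a left-invariant multiplicative mean on the bounded left uniformly continuous functions. Its image under an orbit map $G\to U$ gives (i).

Its image under inversion is a point of the greatest ambit fixed by all right translations. Such points form a closed subset invariant under left translations. The group $G$ is extremely amenable \cite[Remark 4.12 and Theorem 6.5]{P02}, so it fixes a point of this subset. This gives (ii).
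\end{proof}

\subsection{Groups with small invariant neighbourhoods}
A topological group is {\bf SIN} if it has a basis of conjugation-invariant neighbourhoods of $1$. The embedding theorem \cite[Corollary 6.7]{P02} holds within this class.

\begin{corol}
Every Hausdorff SIN group embeds into an extremely amenable SIN group.
\end{corol}

\begin{proof}
Such a group embeds into a product of groups with bi-invariant metrics bounded by $1$, and products preserve extreme amenability. So let $H$ be one such metric group. Each finitely generated subgroup of $H$ acts on itself by left translations, and so embeds isometrically into $\Iso(\U_1)_u$ by Proposition \ref{kat}. Hence $H$ embeds isometrically into a metric ultrapower $G$ of $\Iso(\U_1)_u$.

Consider $\Net_N(S,\e,1,L)$ with $S\subseteq G$ and $L\ge1/\e$. Lift $\pi\colon\mathbf F\to G$ to a homomorphism $\mathbf F\to\Iso(\U_1)$ in each coordinate, and relabel the network accordingly. The proof of Lemma \ref{loops} shows that each relabelled network is admissible, so it has a realization by Theorem \ref{cycle}(i). Together these give a realization in $G$. Now Proposition \ref{conc} and Lemma \ref{fix} show that $G$ is extremely amenable.
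\end{proof}

\section{Concluding remarks}

For $d<\infty$, Theorem \ref{main} shows that $\Iso(\U_d)$ is extremely amenable in every group topology of uniform convergence on a family of subsets, since it treats the finest one. For $\U$, uniform convergence on thin sets gives an extremely amenable group, while uniform convergence on bounded sets gives a non-amenable one. We have not determined which invariant families of sets between these two give extremely amenable groups, or whether there is a largest such family.

The concentrating measures used here are supported on finite sets which need not be subgroups. We do not know whether $\Iso(\U_1)_u$ is a L\'evy group, as $\Iso(\U)$ is in the compact-open topology.

\end{document}
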